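# Rationality and equivariant rigidity of nodal double Veronese cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $\mathbb Q$-factorial nodal del Pezzo threefold of degree one is irrational. This completes the solution of the rationality problem for nodal del Pezzo threefolds. We also prove the conjecture of Abban, Cheltsov, Park and Shramov characterizing the equivariantly birationally rigid nodal del Pezzo threefolds of degree one.

## 1. Introduction

We work over $\mathbb C$. A *del Pezzo threefold* is a Fano threefold with terminal Gorenstein singularities and $-K\sim 2H$, with $H$ Cartier. Its degree is $H^3$. Those of degree one are the *double Veronese cones*
$$V=\{w^2=v^3+g_4(x,y,z)\,v+g_6(x,y,z)\}\subset\mathbb P(1,1,1,2,3).$$
The system $|H|$ has one base point $O$ and defines an elliptic fibration $\pi\colon V\dashrightarrow\mathbb P^2$. *Nodal* means that all singular points, if any, are ordinary double points.

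### Rationality

The following was known for nodal del Pezzo threefolds.

* In degree at least 4 they are rational. In degree 3 they are rational exactly when singular [CG].
* In degree 2, after work including [Vo, CPS], the problem was solved by Cavenaghi, Katzarkov, Pomerleano and Zhang [CKPZ]. In particular, the $\mathbb Q$-factorial ones are irrational.
* In degree 1, Grinenko [Gr] proved that the smooth ones are irrational. The non-$\mathbb Q$-factorial ones are rational or reduce to higher degree [P1]. Prokhorov [P2] showed that the singular ones are unirational, and that the maximal number of nodes on a $\mathbb Q$-factorial one is 21.

This leaves the singular $\mathbb Q$-factorial double Veronese cones. To my knowledge, their irrationality was not known even for all one-nodal ones. With 21 nodes the intermediate Jacobian is zero.

**Theorem A.** *Every $\mathbb Q$-factorial nodal double Veronese cone is irrational.*

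**Corollary B.** *A nodal del Pezzo threefold is irrational if and only if some small $\mathbb Q$-factorialization of it is obtained, by a possibly empty sequence of blow-ups of smooth points, from a smooth cubic threefold or from a $\mathbb Q$-factorial del Pezzo threefold of degree at most 2.*

### Equivariant rigidity

**Theorem C.** *Let $V$ be a nodal double Veronese cone, and let $G\subset\operatorname{Aut}(V)$ be a finite group with $\operatorname{rk}\operatorname{Cl}(V)^G=1$. The following are equivalent:*

1. *$V$ is $G$-birationally superrigid;*
2. *$V$ is $G$-birationally rigid;*
3. *$G$ has no fixed point on $\mathbb P^2$.*

The equivalence of (2) and (3) was conjectured in [ACPS, §9], where its proof is described as out of reach. It was known for smooth $V$ by [Gr]. In [ACPS] it is proved for 28 nodes, and also under additional hypotheses on short orbits and invariant curves. The corresponding problem for cubics is solved in [CKM].

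### Inputs and credit

Theorem A uses an irrationality criterion of Cai (Theorem 2.1), which is based on [KKPY, Ir]. These works and [CKPZ] are recent preprints. Theorem C does not depend on them.

The strategy of finding a large local factor of quantum cohomology follows [CKPZ], where it comes from a conic bundle. Here we obtain it from the nodes. We send the Novikov variables of the exceptional quadrics to infinity, in the spirit of [Ir]. In the limit, each node adds one dimension to a multiple eigenvalue of the smoothing. The associativity equations then prevent this eigenvalue from splitting. This last step resembles Hu's reconstruction arguments [Hu].

The new tool for Theorem C is Proposition 3.4, which transfers the Noether–Fano inequality to the base of $\pi$.

## 2. Irrationality

### 2.1. The criterion

Let $Y$ be a smooth rationally connected projective threefold. Let $\Lambda$ be the Novikov ring of effective numerical curve classes, and let $\tau$ denote coordinates on $H^0\oplus H^4\oplus H^6$. The big quantum product $\star$ is defined on $H^{\rm ev}(Y)\otimes\Lambda[[\tau]]$. Each class $\xi$ gives a derivation $\partial_\xi$, which for a divisor is a logarithmic derivation of $\Lambda$.

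Let $\kappa$ be multiplication by the Euler field, and let $\mu$ act on $H^{2j}$ by $j-\frac32$. The connection
$$\nabla_\xi=\partial_\xi+u^{-1}\xi\star,\qquad \nabla_{u\partial_u}=u\partial_u-u^{-1}\kappa+\mu$$
is flat and preserves the pairing $(\alpha,\alpha')=\int_Y\alpha(-u)\,\alpha'(u)$.

**Theorem 2.1** ([Cai, Theorem 5.6], in the form stated in [CKPZ, §2.1]). *If $Y$ is rational, every eigenvalue of $\kappa$ over the algebraic closure of $\operatorname{Frac}\Lambda[[\tau]]$ has algebraic multiplicity at most two.*

By [Gr] and Theorem 2.1, Theorem A follows from the next statement.

**Theorem 2.2.** *Let $V$ be a $\mathbb Q$-factorial nodal double Veronese cone with $k\ge1$ nodes, and let $Y\to V$ be the blow-up of the nodes. Then $\kappa$ has an eigenvalue of multiplicity at least $k+2$.*

Until §2.6 we set $\tau=0$, so that $\kappa=c_1(Y)\star$.

### 2.2. Gromov–Witten invariants of $Y$

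Let $E_1,\dots,E_k$ be the exceptional quadrics. By $\mathbb Q$-factoriality, $b_2(Y)=k+1$ and the two rulings of $E_i$ have the same class $\ell_i$. The classes $1,H,H^2,H^3,E_i,\ell_i$ form a basis of $H^{\rm ev}(Y)$, and
$$c_1(Y)=2H-\sum E_i,\qquad E_i^2=-2\ell_i,\qquad E_i\ell_i=-H^3 .$$
For a curve class $\beta$ put $d=H\cdot\beta$ and $m_i=E_i\cdot\beta$. We write its Novikov monomial as $q^d\prod\epsilon_i^{2m_i}$. All invariants below have genus zero.

**Lemma 2.3.** *The part of the quantum product coming from classes with $d=0$ satisfies*
$$E_i\star E_i=-2\ell_i+2\epsilon_i^{-2}E_i,\qquad E_i\star\ell_i=-H^3+2\epsilon_i^{-2}\ell_i-2\epsilon_i^{-4}E_i .$$
*Its other products of a basis divisor with a basis class are classical.*

*Proof.* Such curves lie in some $E_i$. By the dimension and divisor axioms, we need only $\langle\ell_i\rangle_{\ell_i}$ and $\langle\ell_i,\ell_i\rangle_{2\ell_i}$. Each ruling is unobstructed and sweeps out $E_i$, so the first invariant is $-2$.

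For the second, $\ell_i|_{E_i}$ is minus the point class. Curves of type $(2,0)$ or $(0,2)$ cannot pass through two general points. Curves of type $(1,1)$ form a $\mathbb P^3$, with obstruction bundle $H^2(E_i,\mathcal O(-2,-2))\otimes\mathcal O_{\mathbb P^3}(-1)$. So the second invariant is $-1$. ∎

**Lemma 2.4.** *Let $\alpha,\alpha'$ be basis classes, and suppose that $d>0$ and $\langle\alpha,\alpha'\rangle_\beta\ne0$. If $m_i<0$, then $m_i=-1$ and $\alpha=\alpha'=\ell_i$.*

*Proof.* We may use symplectic invariants [Si]. Choose a tame almost complex structure that is the given one over small Stein neighborhoods of the nodes and is generic elsewhere. A simple sphere not contained in $\bigcup E_j$ leaves these neighborhoods, so it is regular [MS, §3.2]. Such a sphere has $c_1\ge0$, is isolated if $c_1=0$, and has $c_1\ge2r$ if it passes through $r$ generic points.

Represent the insertions by generic cycles. Take those for $\ell_j$ near $E_j$, and those for $H^2,H^3$ away from $\bigcup E_j$. Some stable map of class $\beta$ meets these cycles. Let $n_j\ell_j$ be the total class of its components in $E_j$. They contribute $n_j$ to $c_1(\beta)$. The other components meet $E_i$ nonnegatively, and at least once if $n_i>0$. So $m_i<0$ forces $n_i\ge1-m_i\ge2$.

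By the dimension axiom, $c_1(\beta)$ is twice the number of point insertions plus the number of curve insertions. Hence $\sum n_j$ is at most the number of curve insertions. It follows that both insertions are curves, that $n_i=2$ and $n_j=0$ for $j\ne i$, and that all other components have $c_1=0$. Those components miss the generic cycles. So both cycles meet $E_i$, as required. ∎

Let $V'$ be a smooth double Veronese cone.

**Lemma 2.5.** *If $d>0$ and all $m_i=0$, then $\langle H^a,H^b\rangle^Y_\beta=\langle H^a,H^b\rangle^{V'}_d$.*

*Proof.* We use the dimension count of Li and Ruan [LR]. We may assume $a,b>0$ and $a+b=2d+2$. Add $\lambda^2$ times a general sextic to the equation of $V$, and blow up the nodes of the total space. This degenerates $V'$ to $Y$ with a quadric threefold attached along each $E_i$.

Apply the degeneration formula [LR, Li]. Both insertions go to $Y$. The space of possibly disconnected relative maps to $(Y,\bigcup E_i)$, with total contact order $m$ at $\rho\le m$ points, has virtual dimension
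$$(2d-m)+2+\rho-m .$$
This is less than $a+b$ unless $m=0$. So the invariant of $V'$ equals the relative invariant of $Y$ without contacts. The same count, applied to the degeneration of $Y$ to the normal cone of $\bigcup E_i$, identifies this with the absolute invariant. ∎

Now use the basis $1,H,H^2,H^3,a_i,b_i$, where
$$a_i=\epsilon_i^{-1}E_i+\epsilon_i\ell_i,\qquad b_i=\epsilon_i^{-1}E_i-\epsilon_i\ell_i .$$
Its Gram matrix is constant, with $(a_i,a_i)=-2$, $(b_i,b_i)=2$ and $(a_i,b_i)=0$. Both $2\mu$ and $\epsilon_i\partial_{\epsilon_i}$ send $a_i\mapsto-b_i$ and $b_i\mapsto-a_i$. Let $\Pi_i$ be the orthogonal projector onto $b_i$.

**Proposition 2.6.** *In this basis, $H\star$ and $E_i\star-4\epsilon_i^{-2}\Pi_i$ have entries in $\mathbb C[q][[\epsilon_1,\dots,\epsilon_k]]$. At $\epsilon=0$ the second operator vanishes. The first becomes the operator $H\star$ of $V'$, extended by zero on all $a_j,b_j$.*

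*Proof.* By Lemma 2.3, the $d=0$ part of $E_i\star$ is
$$1\mapsto\tfrac12\epsilon_i(a_i+b_i),\qquad a_i\mapsto-\epsilon_iH^3,\qquad b_i\mapsto4\epsilon_i^{-2}b_i+\epsilon_iH^3 .$$
For $d>0$, an insertion $\epsilon_i^{-1}E_i$ contributes the factor $m_i\epsilon_i^{-1}$. By Lemma 2.4, no negative power of $\epsilon_i$ occurs.

Give $H^j$ degree $j$, and give $a_i,b_i$ degree $\frac32$. For a divisor $D$, a monomial $q^d\epsilon^{\mathbf n}$ in $(D\star\alpha,\alpha')$ satisfies
$$2d-\tfrac12|\mathbf n|=\deg\alpha+\deg\alpha'-2 .$$
This gives the stated ring. If $\mathbf n=0$, the right side is an even integer, so $\alpha$ and $\alpha'$ are powers of $H$. Now apply Lemma 2.5. ∎

### 2.3. The smooth threefold

Put $\theta=\nabla_{q\partial_q}$. The quantum differential equation of $V'$ is [Prz]
$$\Big(u^2\theta^4-432\,q\,(\theta+\tfrac16)(\theta+\tfrac56)\Big)1=0 .$$
Its small quantum ring is thus $\mathbb C[q][H]/(H^4-432qH^2)$. At $q=1$, the module $H^{\rm ev}(V')[[u]]$ with its $u$-connection splits according to the eigenvalues of $\kappa$. Let $\mathcal B'$ be the rank two summand for the eigenvalue $0$.

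**Lemma 2.7.** *The module $\mathcal B'$ has a basis $\omega,p$ with $(\omega,p)=1$, $(\omega,\omega)=(p,p)=0$ and*
$$\nabla_{u\partial_u}\omega=-\tfrac76\omega+c\,u^{-1}p,\qquad\nabla_{u\partial_u}p=\tfrac76p,\qquad c\in\mathbb C^* .$$
*Modulo $u$, the projection of $1$ is $\omega$, and that of $H$ is a nonzero multiple of $p$.*

*Proof.* The equation has formal solutions
$$u^{-3/2}(q/u^2)^{-a}\big(1+O(u^2/q)\big),\qquad a=\tfrac16,\ \tfrac56 .$$
Sending $1$ to this pair defines a flat homomorphism. At $q=1$ it kills the summands with nonzero eigenvalue. The projections of $1$ and $H=u\theta1$ form a basis of $\mathcal B'$. Computing their images identifies $\mathcal B'$ with
$$\{(u^{-7/6}h_1,\,u^{1/6}h_2):\ h_1,h_2\in\mathbb C[[u]],\ h_1(0)=h_2(0)\}.$$
Take $\omega=(u^{-7/6},u^{1/6})$, and take $p$ proportional to $(0,u^{7/6})$.

The pairing is flat and has values in $\mathbb C[[u]]$. So $(p,p)$ is homogeneous of degree $\frac73$ and vanishes. Then $(\omega,p)$ is a nonzero constant, which we normalize to 1. Finally $(\omega,\omega)$ is homogeneous of degree $-\frac73$ and vanishes. ∎

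### 2.4. A summand of rank $k+2$

Let $R=\mathbb C[[\log q,\epsilon_1,\dots,\epsilon_k]]$, with maximal ideal $\mathfrak m$. Let $U$ be spanned by the $a_i$ and by the generalized kernel of $H\star$ on $H^{\rm ev}(V')$ at $q=1$. Write $\mathcal K=\kappa-u\mu$ in blocks for $U\oplus U^\perp$.

By Proposition 2.6, the only poles of $\mathcal K$ are the terms $-4\epsilon_i^{-2}\Pi_i$. Hence $\mathcal K_{22}^{-1}$ has entries in $R[[u]]$, and its $b_i$-row is divisible by $\epsilon_i^2$. The graph of $T\colon U\to U^\perp$ is invariant under the $u$-connection if and only if
$$T=\mathcal K_{22}^{-1}\big(u^2\partial_uT-\mathcal K_{21}+T\mathcal K_{11}+T\mathcal K_{12}T\big).$$
Modulo $(\mathfrak m,u)$, the blocks $\mathcal K_{12},\mathcal K_{21}$ vanish and $\mathcal K_{11}$ is nilpotent. So there is a unique solution with entries in $(\mathfrak m,u)R[[u]]$. Its $b_i$-row is divisible by $\epsilon_i^2$.

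Let $\mathcal B$ be its graph. It is free of rank $k+2$, with nondegenerate pairing. At the origin,
$$\mathcal B/\mathfrak m\mathcal B=\mathcal B'\oplus\bigoplus_i\mathbb C[[u]]\,e_i,\qquad e_i=a_i/\sqrt{-2},\qquad\nabla_{u\partial_u}e_i=0. \tag{1}$$

**Lemma 2.8.** *The operators $u\nabla_{q\partial_q}$ and $u\nabla_{\partial_{\epsilon_i}}$ preserve $\mathcal B$.*

*Proof.* On $\mathcal B/u\mathcal B$, the operator $\kappa$ is nilpotent modulo $\mathfrak m$. On the quotient by this submodule, it has an inverse with entries in $R$. So the two spectra are disjoint.

Over $\operatorname{Frac}R$, a base derivative induces a map from $\mathcal B$ to the quotient that commutes with $\nabla_{u\partial_u}$. Its leading coefficient in $u$ intertwines the two operators $\kappa$. Hence the map is zero.

It remains to check regularity in $\epsilon_i$. Let $\Gamma_i$ be the matrix of $\nabla_{\epsilon_i\partial_{\epsilon_i}}$ on $\mathcal B$. By Proposition 2.6 and the divisibility of the $b_i$-row of $T$, it has entries in $u^{-1}R[[u]]$ and vanishes at $\epsilon=0$. On $\{\epsilon_i=0\}$, flatness gives $\epsilon_j\partial_{\epsilon_j}\Gamma_i=[\Gamma_i,\Gamma_j]$ for $j\ne i$. Comparing terms of lowest order shows that $\Gamma_i$ vanishes there. So $\epsilon_i$ divides $\Gamma_i$. ∎

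Modulo $u$, the orthogonal projection onto $\mathcal B$ is defined over $R$. It is a spectral projector of $\kappa$, so it commutes with multiplication by divisors. At the origin it sends
$$1\mapsto\omega,\qquad H\mapsto\text{a nonzero multiple of }p,\qquad 2\epsilon_i^{-1}E_i\mapsto a_i. \tag{2}$$

### 2.5. The eigenvalue does not split

**Proposition 2.9.** *The operator $\kappa$ has a single eigenvalue on $\mathcal B/u\mathcal B$.*

*Proof. Step 1: a normal form.* By Birkhoff factorization of a fundamental solution, the basis $\omega,e_i,p$ of (1) extends uniquely to a basis of $\mathcal B$ in which the connection along $R$ is $d+u^{-1}C$, with $C$ independent of $u$. Flatness gives $C=dS$ and shows that the components of $C$ commute.

Write the $u$-connection as $u\partial_u-u^{-1}\kappa+\sum_{j\ge0}u^j\mu_j$. Flatness gives $d\mu_j=[\mu_{j+1},C]$, and $\mu_j$ vanishes at the origin for $j\ge1$. By induction on the order, $\mu_j=0$ for $j\ge1$, and
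$$\mu_0=\operatorname{diag}(-\tfrac76,0,\dots,0,\tfrac76).$$
The same argument shows that the pairing is constant and that $C$ is self-adjoint. The remaining flatness equations, after a choice of $S(0)$, are
$$\kappa=S+[S,\mu_0],\qquad[\kappa,C]=0. \tag{3}$$
Here $S(0)$ sends $\omega$ to a nonzero multiple of $p$ and kills $e_i$ and $p$.

Write $S\omega=t_0\omega+\sum s_ie_i+tp$. By (2), the functions $s_1,\dots,s_k,t$ are coordinates. At the origin $s=0$ and $t\ne0$. Subtract the scalar $t_0$ from $S$ and from $\kappa$. This preserves (3) and the commutation relations.

*Step 2: a potential.* Put $C_i=\partial S/\partial s_i$ and $C_t=\partial S/\partial t$, so that $C_i\omega=e_i$ and $C_t\omega=p$. Commutativity and self-adjointness give a function $f(s,t)$ with second derivatives
$$f_{ij}=(Se_i,e_j),\qquad f_{it}=(Se_i,p),\qquad f_{tt}=(Sp,p).$$
With $t_0$ regarded as a new variable, $\frac12t_0^2t+\frac12t_0|s|^2+f$ satisfies the WDVV equations, where $|s|^2=\sum s_i^2$. In particular, $(C_ie_j,C_tp)=(C_ip,C_jp)$ reads
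$$\delta_{ij}f_{ttt}+\sum_mf_{ijm}f_{mtt}=\sum_mf_{imt}f_{jmt}. \tag{4}$$

Let $\mathcal E=-\frac16\sum s_i\partial_{s_i}-\frac43t\partial_t$. The operators $\kappa$ and $\mathcal E(S)$ commute with $C$ and agree on the cyclic vector $\omega$, so they are equal. By (3), $\mathcal Ef-\frac23f$ is affine. After adding an affine function to $f$, we have $\mathcal Ef=\frac23f$. Thus
$$f=\sum_nA_n(s)\,t^{-(n+4)/8},$$
where $A_n$ is a form of degree $n$.

The symmetry $\epsilon_i\mapsto-\epsilon_i$ negates $e_i$ and $s_i$ and fixes the other basis vectors and coordinates. So $f$ is even in each $s_i$. The shape of $S(0)$ gives $A_0=A_2=0$.

*Step 3: the quartic term.* For $A=A_4$, equation (4) gives
$$-6\delta_{ij}A+2\sum_mA_{ijm}A_m=\sum_mA_{im}A_{jm},$$
where subscripts denote derivatives. Contracting with $s_is_j$ gives $\sum_mA_m^2=2|s|^2A$.

Let $a$ and $b$ be the coefficients of $s_i^4$ and $s_i^2s_j^2$, with $j\ne i$. The contracted equation, and the $(j,j)$ equation on the $s_i$-axis, give
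$$8a^2=a,\qquad 8ab+2b^2=a+b,\qquad 16ab-3a=2b^2 .$$
So $(a,b)$ is $(0,0)$ or $(\frac18,\frac14)$. Hence $A=0$ or $A=|s|^4/8$. For $k=1$ the first equation alone gives this.

*Step 4: the higher terms.* Suppose $A=0$ and $f\ne0$. Let $n\ge6$ be minimal with $A_n\ne0$. The quadratic terms of (4) have order at least $2n-4>n$ in $s$. So $\partial_t^3\,t^{-(n+4)/8}=0$. This is false, because the exponent is negative. Thus $f=0$, and $\kappa$ is strictly triangular by (3).

Suppose $A=|s|^4/8$. Dubrovin's inversion [Du, Appendix B] is
$$\hat t_0=t_0+\frac{|s|^2}{2t},\quad\hat s=\frac st,\quad\hat t=-\frac1t,\quad\hat f=t^{-2}\Big(f-\frac{|s|^4}{8t}\Big).$$
It preserves the WDVV equations and the multiplication of tangent vectors. Here
$$\hat f=\sum_{n\ge6}A_n(\hat s)(-\hat t)^{(20-7n)/8}.$$
The exponents are again negative, so $\hat f=0$ by the same argument. The algebra generated by the $C_i$ and $C_t$ is therefore local, and it contains $\kappa$. ∎

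*Remark.* For a nodal cubic threefold, $\frac76$ is replaced by $\frac56$. The exponent of $t$ becomes $(n-8)/4$, and Step 4 fails at $n=8$. This agrees with the rationality of nodal cubics.

### 2.6. Proof of Theorem 2.2

The entries of multiplication by divisors, in the original basis, generate a subring of $\Lambda$ that embeds in $\operatorname{Frac}R$. Hence, over $\mathbb F=\overline{\operatorname{Frac}\Lambda}$, the operator $\kappa|_{\tau=0}$ has a generalized eigenspace of dimension $k+2$. By (2), the unit and the divisors project onto it.

By Hensel's lemma, the big quantum algebra over $\mathbb F[[\tau]]$ splits accordingly as $B\times B'$, with $B$ of rank $k+2$. Put
$$\lambda=\frac{\operatorname{tr}_B\kappa}{k+2},\qquad N_j=\operatorname{tr}_B(\kappa-\lambda)^j\quad(j\ge1).$$
Flatness gives $\partial_\xi\kappa=\xi\star+[\xi\star,\mu]$, and therefore
$$\partial_\xi\operatorname{tr}_B\kappa^j=j\operatorname{tr}_B(\kappa^{j-1}\xi\star).$$
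So $N_j$ is killed by the unit derivation and by every $\xi\in B'$.

Modulo these derivations, each $\partial/\partial\tau_a$ is an $\mathbb F[[\tau]]$-linear combination of divisor derivations. The latter do not lower the order of vanishing in $\tau$. Since $N_j$ vanishes at $\tau=0$, it vanishes to all orders. Thus $\kappa-\lambda$ is nilpotent on $B$. This proves Theorem 2.2 and Theorem A. ∎

*Proof of Corollary B.* Run the minimal model program on a small $\mathbb Q$-factorialization. By [P1] (see also [P2, §4]), each birational step is the blow-up of a smooth point. The result is a $\mathbb P^1$-bundle over a del Pezzo surface, a quadric bundle over $\mathbb P^1$, or a $\mathbb Q$-factorial del Pezzo threefold of Picard rank one. The first two are rational. The last is nodal, so Theorem A and the results listed in §1 decide its rationality. ∎

## 3. Equivariant rigidity

In Theorem C, (1) implies (2) by definition. A fixed point on $\mathbb P^2$ gives an invariant pencil of del Pezzo surfaces, so (2) implies (3) [ACPS, §9].

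Assume (3). Then $\mathbb P^2$ has no invariant line and no orbit of length two. Let $\mathcal M\subset|nH|$ be a $G$-invariant mobile system, and put $M=\frac2n\mathcal M$. By the Noether–Fano criterion [CS, §3.3], it suffices to prove that $(V,M)$ is canonical. That is, we need $A(\nu)-\nu(M)\ge1$ for every divisorial valuation $\nu$, where $A$ now denotes log discrepancy. A *centre* means the centre of a valuation violating this inequality.

Let $W\to V$ be the blow-up of $O$, with exceptional divisor $\Sigma$. It is a Weierstrass fibration over $\mathbb P^2$ with zero section $\Sigma$. If $L$ is the pull-back of a line, then $\Sigma|_\Sigma=-L$, and the strict transform of $M$ satisfies
$$M_W\equiv d\,\Sigma+2L,\qquad d=2-\operatorname{mult}_OM\in[0,2].$$
Write $C_q\subset V$ for the fibre over $q\in\mathbb P^2$. Degrees of curves are taken with respect to $H$. Fibres have degree one, are smooth at $O$, and have at most double points. Any other curve has multiplicity at most its degree at every point.

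### 3.1. Fibres, nodes and the base point

The coordinate ring of $V$ is free over $\mathbb C[x,y,z]$, with basis $e_{2j}=v^j$ and $e_{2j+3}=v^jw$. Write a general member of $\mathcal M$ as $\sum c_ie_i$, with $\deg c_i=n-i$.

**Lemma 3.1.** *For every $q$, some $c_i$ satisfies $\operatorname{mult}_qc_i\le n/2$. No fibre, no node, and not the point $O$ is a centre.*

*Proof.* If $C_q$ contains no node, let $\theta_q=\min_i\operatorname{mult}_qc_i$. This is the multiplicity of $\mathcal M$ along $C_q$. If $C_q$ contains a node, let $\theta_q$ be the order of $\mathcal M$ along its exceptional quadric $E$. After adding a quadratic form to $v$, so that $v$ vanishes at the node, we have
$$\theta_q=\min_i\big(\operatorname{mult}_qc_i+\lfloor i/2\rfloor\big).$$

Given $q\ne q'$, normalize $v$ at both points. By mobility, some $c_i$ does not vanish on the line through them. Hence $\theta_q+\theta_{q'}\le(n-i)+i=n$. Taking $q'$ in the orbit of $q$ gives $\theta_q\le n/2$. This proves the first claim and excludes fibres.

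At a node, the strict transform of $M$ restricts to $E=\mathbb P^1\times\mathbb P^1$ with bidegree at most $(1,1)$. Such a pair is log canonical. Inversion of adjunction gives $A(\nu)-\nu(M)\ge\nu(E)\ge1$.

Finally, $\operatorname{mult}_O(M^2)\le\deg M^2=4$. So $O$ is excluded by the $4n^2$-inequality [Co2, Corollary 3.4]. ∎

### 3.2. Curves

**Proposition 3.2.** *No curve is a centre.*

Suppose that $M$ has multiplicity $m>1$ along a curve, and let $\Gamma$ be its $G$-orbit. Intersect $M_W$ with the fibre over a general point of $\pi(\Gamma)$. This shows that $\Gamma\to\pi(\Gamma)$ is birational and that $d>1$. Hence $O\notin\Gamma$, and
$$\deg\pi(\Gamma)=\deg\Gamma\le4/m^2<4.$$
By (3), $\pi(\Gamma)$ is a smooth conic, a smooth cubic, or a triangle whose sides are permuted transitively.

In the triangle case the components $\Gamma_i$ meet pairwise. Otherwise, by symmetry, they are pairwise disjoint. Let $F\in|H|$ contain $\Gamma_1$. The cycle $M\cdot F-m\Gamma_1$ has degree $2-m$. It has multiplicity at least $m$ at each of $F\cap\Gamma_2$ and $F\cap\Gamma_3$; at a node this follows from $2\operatorname{ord}_EM\ge m$. These two points lie on different fibres, so $2m\le2(2-m)$, a contradiction.

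Thus $\Gamma$ maps isomorphically onto a plane curve $\{\gamma=0\}$. After changing $v$, we have $\Gamma=\{\gamma=v=w'=0\}$, where $w'=w-c$ and $c$ is a cubic form in $x,y,z$. The equation of $V$ becomes
$$w'^2+2cw'=vP+\gamma Q,\qquad P\in\mathbb C[x,y,z,v],\quad Q\in\mathbb C[x,y,z].$$
Let $N\subset\Gamma$ be the scheme $\{c=P=Q=0\}$. Its support is the set where $\Gamma$ is not a local complete intersection in $V$. So it is $G$-invariant and consists of nodes. At smooth points of $\Gamma$, the scheme $N$ is defined by the Jacobian ideal of $V$ and is therefore reduced.

**Lemma 3.3.** *The scheme $N$ cannot be a (possibly empty) set of smooth points of $\Gamma$ cut out by a single form.*

*Proof.* Suppose a form $h$ cuts it out. The equation of $V$ is then $\Phi+h\Psi=0$. Here $\Phi$ and $\Psi$ are respectively quadratic and linear expressions in $\gamma,v,w'$, and the coefficients of $\Psi$ have no common zero on $\Gamma$.

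Filter the coordinate ring by giving $\gamma,v,w',\Psi$ the orders $1,1,1,2$. With $R_0=\mathbb C[x,y,z]/(\gamma)$, the associated graded ring is a quotient of
$$\mathcal G=R_0[\gamma_1,v_1,w_1,\psi]\big/\big(\Psi(\gamma_1,v_1,w_1),\ \Phi(\gamma_1,v_1,w_1)+h\psi\big).$$
Away from the vertex of $\operatorname{Spec}R_0$, the fibres of $\operatorname{Spec}\mathcal G$ have dimension two. Over $N$ this holds because the tangent cone of a node is irreducible. Over the vertex the dimension is at most three, because $\Phi$ contains $w'^2$.

So $\mathcal G$ is a four-dimensional complete intersection without $R_0$-torsion. At the generic points of $\Gamma$, it is the graded ring of the order of vanishing. Hence our filtration is the filtration by order of vanishing along $\Gamma$.

Each of $x,y,z,\gamma,v,w'$ has order at most half its degree. So every form of degree $n$ and order greater than $n/2$ is divisible by $\Psi$. This contradicts mobility. ∎

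*Proof of Proposition 3.2.* On a conic, $G$ acts through $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, whose orbits have even length. So $N$ is cut out by a form, contradicting Lemma 3.3.

Now let $\deg\Gamma=3$. Let $S=\{w'+lv+t\gamma=0\}\subset V$, with $l$ a general linear form and $t$ a general constant. Its equation is
$$v(P+2lc-l^2v-2lt\gamma)+\gamma(Q+2tc-t^2\gamma)=0 .$$
It is normal, and $\Gamma$ is Cartier on it outside $N$. At a point of $N$ that is smooth on $\Gamma$, the surface $S$ has an $A_1$ singularity. At a vertex of the triangle lying in $N$, nodality forces $dc$ and $dP$ to be independent on the plane, and $S$ has an $A_2$ singularity.

Let $n_1$ and $n_2$ count these two kinds of points. Since $K_S=H|_S$ and $p_a(\Gamma)=1$, singular Riemann–Roch [Re] gives
$$\Gamma^2\le-3+\tfrac12n_1+\tfrac23n_2 .$$
The system $M|_S-m\Gamma$ is mobile, so $12-12m+m^2\Gamma^2\ge0$. Hence $\Gamma^2>0$.

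Suppose $n_2>0$. Then $n_2=3$ and $n_1>0$, and $c$ vanishes identically on no side. Since $c$ is a cubic vanishing at the vertices, each side carries exactly one further point of $N$. A projective transformation preserving each side and these points is trivial. So $G$ acts on $\mathbb P^2$ through a subgroup of $\mathfrak S_3$, and has a fixed point.

Therefore $n_2=0$ and $n_1\ge7$. If $c|_\Gamma=0$, choose $c=0$. Let $h$ be the first of $c,Q,P$ that is not identically zero on $\Gamma$. Its restriction is semi-invariant, so it vanishes on no component. If $h=P$, it cuts out $N$. Otherwise it has nine zeros, and the residual to $N$ is invariant of length at most two, hence empty. Both cases contradict Lemma 3.3. ∎

### 3.3. An inequality on the base

Let $\nu$ be centred at a point $o\ne O$ of $C_q$, and let $\bar\nu$ be its restriction to $\mathbb C(\mathbb P^2)$. Put
$$k_0=\min\Big(\frac{\bar\nu(g_4)}4,\frac{\bar\nu(g_6)}6\Big),\qquad \ell=\bar\nu(4g_4^3+27g_6^2)-12k_0 .$$
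Set $\varepsilon=0$ if $C_q$ is smooth at $o$, and $\varepsilon=2k_0+\ell/4$ otherwise.

**Proposition 3.4.** *There is an effective $\mathbb Q$-divisor $\Delta$ on $\mathbb P^2$ with $\operatorname{mult}_q\Delta\le1$ and*
$$A(\nu)-\nu(M)\ge A(\bar\nu)-\bar\nu(\Delta)-\varepsilon .$$

*Proof.* Regard $\nu$ as a point of the Berkovich analytification of the generic fibre over the completion at $\bar\nu$. We pass freely to finite extensions and measure lengths using $\bar\nu$. The skeleton is a circle of length $\ell$, or a point if $\ell=0$. Let $\zeta$ be the point given by the special fibre of the pulled-back model $W$. Rescaling the Weierstrass equation shows that $\zeta$ is at distance $k_0$ from the skeleton.

Let $j(\cdot,\cdot)$ be the potential kernel grounded at $\zeta$ [CR]. Then $r=j(\nu,\nu)$ is the effective resistance between $\zeta$ and $\nu$.

The difference $A(\nu)-A(\bar\nu)$ is the weight function of $dv/w$, normalized to vanish at $\zeta$. This function is constant on the skeleton and grows with slope one away from it [BN]. If $\rho$ is the distance from $\nu$ to the skeleton, then
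$$A(\nu)=A(\bar\nu)-k_0+\rho,\qquad r\le k_0+\ell/4+\rho .$$
If $C_q$ is smooth at $o$, then $\nu$ lies in a residue disc attached to $\zeta$, and $A(\nu)=A(\bar\nu)+r$. In both cases it suffices to prove
$$\nu(M)\le\bar\nu(\Delta)+r .$$

Take general members $M_1,M_2$ of $M_W$, including the factor $2/n$. Their zeros on the generic fibre are measures $\sigma_1,\sigma_2$ of mass $d$. Their common value at $\zeta$ is $h=\frac2n\min_i\bar\nu(c_i)$. The slope formula gives
$$\nu(M)=h+\phi,\qquad\phi=\int j(\cdot,\nu)\,d\sigma_1=\int j(\cdot,\nu)\,d\sigma_2\le dr .$$
If $d\le1$, take $\Delta=\frac2n\{c_i=0\}$, with $c_i$ as in Lemma 3.1.

If $d>1$, put $Z=\pi_*(M_1\cdot M_2)$ and $T=M_1|_\Sigma$. These have degrees $d(4-d)$ and $2-d$, and $\bar\nu(T)\ge h$. The number $\bar\nu(Z)$ is the intersection number of $M_1$ and $M_2$ on the pulled-back model. Hence
$$\bar\nu(Z)=2dh+\iint j\,d\sigma_1d\sigma_2\ \ge\ 2dh+\phi^2/r .$$
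The inequality holds because $j(a,b)-j(a,\nu)j(b,\nu)/r$ is the kernel grounded at both $\zeta$ and $\nu$, which is nonnegative.

Now set
$$\Delta=\frac{d-1}{d^2}\,Z+\frac{2-d}{d}\,T .$$
This divisor has degree one. With $s=\phi/r\in[0,d]$,
$$\bar\nu(\Delta)+r-\nu(M)\ \ge\ r\Big(1-\frac sd\Big)\Big(1-\frac{(d-1)s}{d}\Big)\ \ge0 .\qquad∎$$

### 3.4. Smooth points

Put $\delta=\bar\nu(\mathfrak m_q)\ge1$. The sum of $\Delta$ and a general line through $q$ is log canonical at $q$, so
$$A(\bar\nu)-\bar\nu(\Delta)\ge\delta. \tag{5}$$
By Proposition 3.4, no smooth point of a fibre is a centre.

It remains to exclude a smooth point $o$ of $V$ at which $C=C_q$ has a node or a cusp. Choose linear forms $x,y$ defining $q$, with $x\in\mathfrak m_o^2$. The surface $\{y=0\}$ is smooth at $o$.

Suppose $o$ is a centre. By [Co1, Proposition 2.10] and Kawakita's theorem [Ka], there is a weighted blow-up in local coordinates $x_1,x_2,x_3$, with weights $(1,a,b)$, where $a\le b$ are coprime, whose valuation satisfies
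$$\nu(M)>a+b.$$
Put $\xi=\nu(x)\ge2$.

**Case 1: $\xi<2\delta$.** Then $\delta\ge2$.

If $C$ is nodal, the discriminant has linear term proportional to $x$, so $\varepsilon=\xi/4$. If $C$ is cuspidal, $g_6$ has linear term proportional to $x$, so $\bar\nu(g_6)=\xi$. Then $\varepsilon\le\xi/3$ provided $\ell=0$. In these cases (5) gives
$$A(\nu)-\nu(M)\ge\delta-\xi/3\ge(\delta+1)/3\ge1.$$

If $C$ is cuspidal and $\ell>0$, then $3\bar\nu(g_4)=2\xi$. This forces $\bar\nu(g_4)=\delta$ and $\xi=3\delta/2$. Put $t=A(\bar\nu)-\delta-\xi\ge0$, and blow up $(y,x)$ with weights $(2,3)$. The centre of $\bar\nu$ is not a torus-fixed point. At any other point of the exceptional curve, the strict transforms of $\Delta$ and of the discriminant meet that curve with multiplicities at most $\frac12$ and $1$ respectively. Inversion of adjunction gives $\bar\nu(\Delta)\le\xi+t/2$ and $\ell\le t$. As $k_0=\delta/4$, we obtain $A(\nu)-\nu(M)\ge\delta/2\ge1$.

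Both conclusions contradict $\nu(M)>a+b=A(\nu)-1$.

**Case 2: $\xi\ge2\delta$.** Then $\nu(y)=\delta$. Let $\eta$ be the intersection number of the exceptional divisor with the strict transform of $C$. If $o_i$ is the order of $x_i$ on a branch of $C$, then
$$\eta=\sum_{\text{branches}}\min(o_1,\ o_2/a,\ o_3/b)\le2 .$$
For any other curve the corresponding number is at most its degree. So effective divisors $D_1,D_2$ without common components satisfy
$$\frac{\nu(D_1)\,\nu(D_2)}{ab}\le\max(1,\eta)\,H\cdot D_1\cdot D_2 .$$
Apply this to two members of $M$, and then to $M$ and $\{x=0\}$. We get
$$\eta>1,\qquad\eta>\frac\delta a+\frac\delta b. \tag{6}$$
In particular $a<b$.

A coordinate whose differential is not proportional to $dy$ has order one on some branch of a node, and order at most three on a cusp. If its weight is $e$, it follows that $\eta\le1+1/e$. There are two possibilities.

* If $dx_3$ is not proportional to $dy$, then $\eta\le1+1/b$, and (6) gives $\delta<a$.
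* If $dx_3$ is proportional to $dy$, then $\eta\le1+1/a$, and (6) gives $\delta\le a$. Here $y$ has no linear term in $x_1$ or $x_2$.

In both cases $a\ge2$, and the initial form of $y$ is a multiple of $x_1^\delta$. Since $\eta>1\ge2/a$, some branch of $C$ is tangent to the $x_1$-axis.

The function $y$ vanishes on that branch. So it contains a monomial involving $x_2$ or $x_3$ whose order on the branch is at most $\delta o_1$. In both cases this gives $o_3\le\delta o_1$ or $o_2\le(a-1)o_1$. The branch therefore contributes at most $o_1\max(\delta/b,\,1-1/a)$ to $\eta$.

For a node, $o_1=1$ and the other branch contributes at most $1/a$. So $\eta\le\max(\delta/b+1/a,\,1)$. For a cusp, $o_1=2$, and $1<\eta\le3/a$ forces $a=2$. So $\eta\le\max(2\delta/b,\,1)$. Both bounds contradict (6).

Hence $(V,M)$ is canonical, and Theorem C is proved. ∎

## References

[ACPS] H. Abban (Ahmadinezhad), I. Cheltsov, J. Park, C. Shramov, *Double Veronese cones with 28 nodes*, Enseign. Math. 71 (2025), 1–70; arXiv:1910.10533.

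[BN] M. Baker, J. Nicaise, *Weight functions on Berkovich curves*, Algebra Number Theory 10 (2016).

[Cai] J. Cai, *The quartic threefold is symplectically irrational*, preprint, 2026.

[CG] H. Clemens, P. Griffiths, *The intermediate Jacobian of the cubic threefold*, Ann. of Math. 95 (1972).

[CKM] I. Cheltsov, I. Krylov, S. Ma'u, *$G$-birationally rigid cubic threefolds*, arXiv:2604.20426.

[CKPZ] L. Cavenaghi, L. Katzarkov, D. Pomerleano, Z. Zhang, *An atomic approach to Shokurov's conic-bundle conjecture*, arXiv:2610.41174.

[Co1] A. Corti, *Factoring birational maps of threefolds after Sarkisov*, J. Algebraic Geom. 4 (1995).

[Co2] A. Corti, *Singularities of linear systems and 3-fold birational geometry*, LMS Lecture Note Ser. 281 (2000).

[CPS] I. Cheltsov, V. Przyjalkowski, C. Shramov, *Which quartic double solids are rational?*, J. Algebraic Geom. 28 (2019).

[CR] T. Chinburg, R. Rumely, *The capacity pairing*, J. Reine Angew. Math. 434 (1993).

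[CS] I. Cheltsov, C. Shramov, *Cremona groups and the icosahedron*, CRC Press, 2016.

[Du] B. Dubrovin, *Geometry of 2D topological field theories*, Lecture Notes in Math. 1620 (1996).

[Gr] M. Grinenko, *On the double cone over the Veronese surface*, Izv. Math. 67 (2003); *Mori structures on a Fano threefold of index 2 and degree 1*, Proc. Steklov Inst. Math. 246 (2004).

[Hu] X. Hu, *Big quantum cohomology of Fano complete intersections*, arXiv:1501.03683.

[Ir] H. Iritani, *Quantum cohomology of blowups*, arXiv:2307.13555.

[Ka] M. Kawakita, *Divisorial contractions in dimension three which contract divisors to smooth points*, Invent. Math. 145 (2001).

[KKPY] L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu, *Birational invariants from Hodge structures and quantum multiplication*, arXiv:2508.05105.

[Li] J. Li, *A degeneration formula of GW-invariants*, J. Differential Geom. 60 (2002).

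[LR] A.-M. Li, Y. Ruan, *Symplectic surgery and Gromov–Witten invariants of Calabi–Yau 3-folds*, Invent. Math. 145 (2001).

[MS] D. McDuff, D. Salamon, *$J$-holomorphic curves and symplectic topology*, 2nd ed., AMS, 2012.

[P1] Yu. Prokhorov, *$G$-Fano threefolds, I*, Adv. Geom. 13 (2013).

[P2] Yu. Prokhorov, *Double Veronese cones with singularities*, arXiv:2605.11932.

[Prz] V. Przyjalkowski, *Quantum cohomology of smooth complete intersections in weighted projective spaces and in singular toric varieties*, Sb. Math. 198 (2007).

[Re] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46 (1987).

[Si] B. Siebert, *Algebraic and symplectic Gromov–Witten invariants coincide*, Ann. Inst. Fourier 49 (1999).

[Vo] C. Voisin, *Sur la jacobienne intermédiaire du double solide d'indice deux*, Duke Math. J. 57 (1988).
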